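\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathsf{E}}
\newcommand{\BP}{\mathsf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\title{Reputation and Project Choice with\\ Inconclusive Breakthroughs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent who does not know her ability meets projects at random and learns from their outcomes. \citet{P} proved that her optimal policy is a cutoff rule when there are two ability levels and two project types, and the low ability never succeeds. We remove all three restrictions. If the success rate is the product of ability and project quality, then for every distribution of qualities and every prior with finite moments the optimum is unique. It is described by a reservation quality that strictly decreases with reputation in the likelihood ratio order. The product form is needed: with two abilities and two project types, cutoff rules are optimal in all economies if and only if a success carries the same likelihood ratio on both projects. We also show that learning enlarges every section of the matching set, and we prove the U-shaped response to the meeting rate that had been observed numerically.
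\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
An agent who is unsure of her ability has two reasons to take on a project: it may pay off, and its outcome tells her something about herself. Under search frictions she also has a reason to refuse, because a match keeps her from meeting better projects. All three forces depend on her reputation, that is, on the posterior belief about her ability. The expected payoff rises with reputation, but so does the value of waiting, and the value of information vanishes when she is sure of being either good or bad. We ask whether a better reputation nevertheless always makes her willing to accept more projects.

\citet[Theorems 1 and 2]{P} answers this question positively for two ability levels, two project types and \emph{conclusive} breakthroughs, meaning that only the high ability can succeed. The continuation value after a success is then a single number, and the Bellman equations can be integrated in closed form. In most applications, however, a weak investor or worker can also be lucky. A success then moves the belief to an interior point, and the Bellman equations become a coupled differential-difference system with one free boundary for each project type. That case is set aside as intractable in Section~2.1 of his paper.

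In the economy studied here, an agent of ability $\theta\ge0$ succeeds on a project of quality $\lambda$ at rate $\lambda\theta$. Abilities and qualities may have discrete or continuous distributions, with bounded or unbounded support. The reputation is therefore a distribution $F$. We prove that the agent accepts exactly the projects whose quality exceeds a \emph{reservation quality} $R(F)$, and that $R$ is strictly decreasing in the likelihood ratio order.

The main idea is to add up the Bellman equations of all accepted projects instead of solving them. This eliminates every derivative, and leaves a scalar equation for $R(F)$ that involves only the levels of the value functions. After division by the expected reward from a success, all coefficients of this equation move in the same direction with the reputation.

\subsection{Organization of Results}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:opt} contains the main result, Theorem~\ref{thm:main}, which gives uniqueness among bounded value functions and the reservation rule. Corollary~\ref{cor:binary} specializes it to two ability levels. There the value functions are continuously differentiable and the sections of the matching set are nested increasing intervals, for any number of project types and whether or not breakthroughs are conclusive.

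Section~\ref{sec:qual} draws two consequences. Proposition~\ref{prop:learning} shows that learning weakly enlarges every section of the matching set. Proposition~\ref{prop:U} gives a necessary and sufficient condition for the cutoff of the inferior project, in the original conclusive model, to be U-shaped in the meeting rate.

Section~\ref{sec:converse} drops the product form. Theorem~\ref{thm:converse} shows that any difference between the likelihood ratios of two projects, however small, destroys the cutoff property in some economy. Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendix.

\subsection{Related Literature}
The model and its fixed-point formulation are due to \citet{P}, which is the closest work. Our equation for the reservation quality extends his equations (3.2) and (4.2), obtained there by smooth pasting. Our change of time is implicit in his comparison of the two projects. His proof of the interval property uses the explicit value of the superior project, which is not available here.

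Conclusive and inconclusive Poisson bandits were analyzed by \citet{KRC} and \citet{KR}, and L\'evy bandits by \citet{CS}. In those papers the safe option is exogenous. The one-project solution used in Section~\ref{sec:converse} adapts the cooperative solution of \citet{KR} to search frictions.

With known ability our rule is the reservation rule of \citet{McCall}. In the literature on search with learning, from \citet{Rothschild} to \citet{LL}, the unknown object is usually the offer distribution, and in \citet{GS} it is the ability to find a job. Here it is productivity within a match. \citet{EW} study sorting when firms differ in how fast they reveal ability, in a frictionless market with Brownian signals.

We use three standard tools: contraction arguments \citep{Blackwell}, likelihood ratio monotonicity in partially observed control \citep{Lovejoy}, and the monotone case of optimal stopping \citep{CRS}. The work lies in showing that the stopping problem, with its endogenous outside option, is in the monotone case.

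%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model}\label{sec:model}
\subsection{Agent, Projects and Learning}
\paragraph{Agent.} The agent discounts at rate $r>0$. Her ability $\theta\in[0,\infty)$ is fixed and unknown. A \emph{reputation} is a probability distribution $F$ for $\theta$ with finite moments of all orders. Its mean is $m(F)$.

\paragraph{Projects and meetings.} A project has an observable quality $\lambda>0$. While unmatched, the agent meets projects with quality in $\mathrm{d}\lambda$ at rate $\mu(\mathrm{d}\lambda)$, where $\mu$ is any finite measure on $(0,\infty)$. Write $\bar\mu$ for its total mass and $\rho:=\bar\mu/(r+\bar\mu)<1$.

\paragraph{Output.} A matched agent pays a flow cost $c>0$ and may quit at any time. A success arrives at rate $\lambda\theta$, pays one, and ends the match. The model of \citet{P} is the case in which $\theta\in\{0,1\}$ and $\mu$ has two atoms, of masses $\kappa\varphi_a$ and $\kappa\varphi_b$, at $\lambda_a<\lambda_b$.

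\paragraph{Updating.} Spending time $t$ on a project of quality $\lambda$ gives \emph{exposure} $s=\lambda t$. It is convenient not to normalize beliefs, so we let $F$ range over all finite measures with finite moments. Write $|\cdot|$ for the total variation norm and, for $F\neq0$, put $\bar F:=F/|F|$ and $m(F):=m(\bar F)$. An unsuccessful exposure $s$ changes $F$ to
\[
F_s(\mathrm{d}\theta):=e^{-s\theta}F(\mathrm{d}\theta),
\]
and a success changes $F$ to $\theta F$. If $F$ is a reputation and $\sigma$ is the exposure at the next success, then $\BP(\sigma>s)=|F_s|$, and $\sigma$ has density $|\theta F_s|$ on $[0,\infty)$.

\paragraph{Ranking reputations.} Call $F$ \emph{active} if $|\theta F|>0$. The only inactive reputation is $\delta_0$, and updating preserves activity. Write $F\preceq G$, the \emph{likelihood ratio order}, if there are densities $\psi_F,\psi_G$ with respect to a common measure such that $\psi_G(\theta')\psi_F(\theta)\ge\psi_G(\theta)\psi_F(\theta')$ whenever $\theta'>\theta$. Then $\bar G$ first order stochastically dominates $\bar F$ \citep[Section 1.C]{SS}, so $m(F)<m(G)$ unless $\bar F=\bar G$. The definition gives $F_s\preceq F\preceq\theta F$. It also shows that if $F\preceq G$, then $F_s\preceq G_s$ and $\theta F\preceq\theta G$, and $(1-t)F+tG$ increases with $t\in[0,1]$.

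A function of $F$ is called \emph{increasing} if it is weakly increasing in this order on active measures. It is \emph{strictly} increasing if the inequality is strict whenever $\bar F\ne\bar G$. Decreasing functions are defined likewise.

\subsection{Value Functions and Matching Sets}
Let $w(F)$ be the value of an unmatched agent and $v_\lambda(F)$ her value on a project of quality $\lambda$. We extend both to finite measures by homogeneity, so that $w(F)=|F|w(\bar F)$ and $w(0)=0$. The unmatched value satisfies
\begin{equation}\label{eq:w}
rw(F)=\int\big(v_\lambda(F)-w(F)\big)\,\mu(\mathrm{d}\lambda).
\end{equation}
Before a success the agent observes only the passage of time. A stopping rule is thus an exposure $\tau\in[0,\infty]$ at which she quits, and
\begin{equation}\label{eq:v}
v_\lambda(F)=\sup_\tau\left\{\int_0^\tau e^{-rs/\lambda}\Big(|\theta F_s|+w(\theta F_s)-\frac c\lambda|F_s|\Big)\dd s+e^{-r\tau/\lambda}w(F_\tau)\right\}.
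\end{equation}
The objective at $\tau=\infty$ is understood as a limit. The matching set is
\begin{equation}\label{eq:M}
\cM=\{(\lambda,F):F\text{ is a reputation and }v_\lambda(F)>w(F)\},
\end{equation}
with sections $\cM_\lambda$. A tuple $\langle w,v,\cM\rangle$ is \emph{optimal} if $w$ is bounded on reputations and \eqref{eq:w}--\eqref{eq:M} hold. No smoothness is assumed.

If ability is known to be $\theta$, then \eqref{eq:v} gives $v_\lambda-w=(\lambda\theta-c-rw)^+/(r+\lambda\theta)$. By \eqref{eq:w}, $rw$ is the zero of the strictly increasing function $g\mapsto g-\int(\lambda'\theta-c-g)^+/(r+\lambda'\theta)\,\mu(\mathrm{d}\lambda')$. Hence
\begin{equation}\label{eq:known}
\delta_\theta\in\cM_\lambda\iff\lambda\theta-c>rw(\delta_\theta)\iff\lambda\theta-c>\int\frac{(\lambda'\theta-\lambda\theta)^+}{r+\lambda'\theta}\,\mu(\mathrm{d}\lambda').
\end{equation}
The second equivalence also holds with $<$ in place of $>$.

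%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Optimum as a Fixed Point}\label{sec:opt}
Section~\ref{subs:mono} solves the problem up to the next success, taking the value after that success as given. Section~\ref{subs:unique} iterates this step to obtain the optimum.

\subsection{Monotonicity Conditions}\label{subs:mono}
Index a project by $x=1/\lambda$, the time it needs per unit of exposure, and regard $\mu$ as a measure on $x$. Put
\[
u_0(F):=\frac cr|F|,\qquad u:=w+u_0,\qquad V_x:=v_{1/x}+u_0 .
\]
This shift replaces the cost of being matched by a benefit $c$ of being unmatched. For a value $f$ after a success and a value $u$ after quitting, define
\begin{align}
A_f(F)&:=|\theta F|+f(\theta F),\notag\\
V_x[f,u](F)&:=\sup_\tau\left\{\int_0^\tau e^{-rxs}A_f(F_s)\dd s+e^{-rx\tau}u(F_\tau)\right\},\label{eq:V}\\
\sT(f,u)&:=\frac{1}{r+\bar\mu}\Big(ru_0+\int V_x[f,u]\dd\mu\Big).\label{eq:T}
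\end{align}
Since $|F|=\int_0^\tau e^{-rxs}(rx|F_s|+|\theta F_s|)\dd s+e^{-rx\tau}|F_\tau|$, equations \eqref{eq:w} and \eqref{eq:v} say exactly that $u=\sT(u,u)$ and $V_x=V_x[u,u]$.

Let $K:=(c+\bar\mu)/r$. Let $\cB$ be the set of convex, positively homogeneous functions $f\ge u_0$ with $|f(F)-f(G)|\le K|F-G|$. It is complete under the uniform distance on reputations.

\begin{lemma}[Contraction]\label{lem:contraction}
For $f,u\in\cB$, the function $V_x[f,u]$ is convex and $(1+K)$-Lipschitz in $F$, and weakly decreasing in $x$. The equation $u=\sT(f,u)$ has a unique solution $\sS f\in\cB$, which is the limit of the iterates of $\sT(f,\cdot)$. The map $\sS$ is a contraction of $\cB$, with fixed point $u^*=\sT(u^*,u^*)$.

Moreover, let $L$ be homogeneous and bounded on reputations. If $L\le\sT(L,L)$ then $L\le u^*$, and if $L\ge\sT(L,L)$ then $L\ge u^*$.
\end{lemma}

We carry two properties from one success to the next. The first says that a better reputation is worth more. The second says that it loses a larger share of its unnormalized value during an unsuccessful spell.

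\begin{definition}
A function $f\in\cB$ is \emph{regular} if $f(F)/|F|$ is increasing and, for every $s\ge0$, the ratio $f(F_s)/f(F)$ is decreasing in $F$.
\end{definition}

For the rest of this subsection fix a regular $f$, and write $u=\sS f$, $V_x=V_x[f,u]$ and $A=A_f$.

\begin{lemma}[Relative values]\label{lem:relative}
The ratios $u(F)/|F|$ and $V_x(F)/|F|$ are increasing. The ratios $u(F)/A(F)$, $V_x(F)/A(F)$ and $|\theta F|/A(F)$ are decreasing, and $|F|/A(F)$ is strictly decreasing.
\end{lemma}

For active $F$, define $z(F)$ as the root of
\begin{equation}\label{eq:z}
c|F|\,z+\int(z-x)^+V_x(F)\dd\mu=A(F)-\frac cr|\theta F|.
\end{equation}
The right side is at least $|\theta F|>0$. The left side vanishes at $z=0$ and has slope at least $c|F|$. So the root is unique and positive, and it is continuous in $F$ for the distance $|(1+\theta)(F-G)|$. Dividing \eqref{eq:z} by $A(F)$ and applying Lemma~\ref{lem:relative} shows that $z$ \emph{is strictly increasing}. The next lemma shows that $z$ is the acceptance threshold.

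\begin{lemma}[Acceptance threshold]\label{lem:index}
For every active $F$, every $s\ge0$ and every $x>0$,
\begin{align}
\frac{\mathrm{d}}{\mathrm{d}s}u(F_s)&=rz(F_s)u(F_s)-A(F_s),\label{eq:ode}\\
V_x(F)-u(F)&=\int_0^\infty re^{-rxt}\big(z(F_t)-x\big)^+u(F_t)\dd t.\label{eq:surplus}
\end{align}
In particular $V_x(F)>u(F)$ if and only if $x<z(F)$, and $\tau=\inf\{t:z(F_t)\le x\}$ attains the supremum in \eqref{eq:V}.
\end{lemma}

\begin{proof}
Write $u(s),V_x(s),A(s),z(s)$ for the values at $F_s$. Let $N(s)=|F_s|$ and $B=A+cN'/r$. Then \eqref{eq:z} reads $H_s(z(s))=B(s)$, where
\[
H_s(\zeta):=cN(s)\zeta+\int(\zeta-x)^+V_x(s)\dd\mu.
\]
The functions $u$ and $V_x$ are Lipschitz in $s$, uniformly in $x$, and $z$ is continuous and nonincreasing. Put $M(s)=\{x:V_x(s)>u(s)\}$. Wherever $u'$ exists, put
\[
y:=\frac{A+u'}{ru}.
\]
We must show that $y=z$. Lemma~\ref{lem:relative} gives $u'\le0$, so $y\le(1+K)m(F)/c$. Integration by parts in \eqref{eq:V} gives
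\begin{equation}\label{eq:parts}
V_x(s)-u(s)=\sup_{\tau\ge s}\int_s^\tau re^{-rx(t-s)}\big(y(t)-x\big)u(t)\dd t.
\end{equation}

\emph{Step 1: adding up the Bellman equations.} Fix $x$ and let $\phi(t)=\int_0^te^{-rxh}A(h)\dd h+e^{-rxt}u(t)$. Then
\[
\int_0^se^{-rxh}A(h)\dd h+e^{-rxs}V_x(s)=\sup_{t\ge s}\phi(t).
\]
As $\phi$ is continuous, the right side is locally constant where $V_x(s)>u(s)$. Hence $V_x'=rxV_x-A$ on that set. On the set where $V_x=u$, the nonnegative Lipschitz function $V_x-u$ has derivative zero almost everywhere. Therefore
\[
(V_x-u)'=r(xV_x-yu)\mathbf 1_{\{x\in M(s)\}}\qquad\text{for almost every }s.
\]
Now $ru=cN+\int(V_x-u)\dd\mu$, so Fubini's theorem gives
\[
ru'=cN'+r\int_{M(s)}(xV_x-yu)\dd\mu
\]
almost everywhere. Substitute $u'=ryu-A$ and $(r+\mu(M(s)))u=cN+\int_{M(s)}V_x\dd\mu$. The result is
\begin{equation}\label{eq:identity}
cNy+\int_{M(s)}(y-x)V_x\dd\mu=B\qquad\text{almost everywhere}.
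\end{equation}
The left side is at most $H_s(y(s))$. Hence $y\ge z$ almost everywhere.

\emph{Step 2: the reverse inequality.} Fix $s$, and let $\bar y<\infty$ be the essential supremum of $y$ on $[s,\infty)$. By \eqref{eq:parts}, $M(t)\subseteq(0,\bar y)$ for $t\ge s$. If $u'(t)$ exists and $x<y(t)$, then $\phi'(t)>0$, so $x\in M(t)$. For almost every $t\ge s$, \eqref{eq:identity} therefore gives
\begin{align*}
cN(t)\big(y(t)-z(t)\big)&\le H_t(y(t))-B(t)=\int_{M(t)}\big(x-y(t)\big)^+V_x(t)\dd\mu\\
&\le\big(\bar y-y(t)\big)\bar\mu(1+K)N(t).
\end{align*}
Let $C=\bar\mu(1+K)/c$. Since $z(t)\le z(s)$, we get $(1+C)y(t)\le z(s)+C\bar y$. Taking the essential supremum yields $\bar y\le z(s)$. Applying this to all rational $s$ and using the continuity of $z$, we obtain $y\le z$ almost everywhere.

Thus \eqref{eq:ode} holds almost everywhere, and then everywhere because its right side is continuous. The integrand in \eqref{eq:parts} changes sign at most once, from positive to negative. This gives \eqref{eq:surplus} and the remaining claims.
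\end{proof}

The last lemma closes the induction.

\begin{lemma}[Inheritance]\label{lem:inherit}
If $f$ is regular, then so is $\sS f$.
\end{lemma}

\subsection{Uniqueness and the Reservation Quality}\label{subs:unique}

\begin{theorem}[Unique optimum]\label{thm:main}
For all $r,c>0$ and every finite measure $\mu$ there is a unique optimal tuple $\langle w,v,\cM\rangle$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The values $w$ and $v_\lambda$ are nonnegative, convex and increasing in the reputation, and $v_\lambda$ is weakly increasing in $\lambda$.
\item The matching set is $\cM=\{(\lambda,F):\lambda>R(F)\}$. Here $R(\delta_0)=\infty$, and otherwise $R(F)$ is the unique positive root of
\begin{equation}\label{eq:R}
R\,\big(m(F)+w(\theta F)\big)=c+\int\Big(1-\frac R\lambda\Big)^+\Big(v_\lambda(F)+\frac cr\Big)\,\mu(\mathrm{d}\lambda).
\end{equation}
It is optimal to keep a project of quality $\lambda$ until it succeeds or $R$ reaches $\lambda$.
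\item The reservation quality $R$ is strictly decreasing in the likelihood ratio order.
\end{enumerate}
In particular, if $F\in\cM_\lambda$, then $G\in\cM_{\lambda'}$ for all reputations $G\succeq F$ and all $\lambda'\ge\lambda$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:contraction}, $u^*$ is the only bounded solution of $u=\sT(u,u)$. This gives existence, uniqueness, nonnegativity, convexity and monotonicity in $\lambda$. At $\delta_0$ we have $w=v_\lambda=0$.

The function $u_0$ is regular, because $|F_s|/|F|$ is the mean of the decreasing function $e^{-s\theta}$. By Lemma~\ref{lem:inherit} each $\sS^nu_0$ is regular, and so is the limit $u^*$. Apply Lemmas~\ref{lem:relative} and~\ref{lem:index} with $f=u^*=\sS u^*$, and put $R=1/z$. Equation \eqref{eq:R} is \eqref{eq:z} divided by $z$.
\end{proof}

The left side of \eqref{eq:R} is the success rate of the marginal project times the reward from a success, continuation value included. The right side is the flow cost plus an opportunity cost that only better projects contribute to. Unless ability is known, the agent becomes strictly more selective throughout an unsuccessful spell, and strictly less selective at each success.

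Now let $\theta\in\{\ell,1\}$ with $0\le\ell<1$, and identify the reputation with $\pi=\BP(\theta=1)$. The mean is $m(\pi)=\pi+\ell(1-\pi)$, and a success moves $\pi$ to $j(\pi)=\pi/m(\pi)$. The Bellman equation is
\begin{equation}\label{eq:HJB}
rv_\lambda=\max\Big\{rw,\;-c+\lambda m(\pi)\big(1+w(j(\pi))-v_\lambda\big)-\lambda(1-\ell)\pi(1-\pi)v_\lambda'\Big\},
\end{equation}
where the success term is zero if $m(\pi)=0$.

\begin{corollary}[Two ability levels]\label{cor:binary}
The optimal values belong to $C^1[0,1]$ and form the only $C^1$ solution of \eqref{eq:w} and \eqref{eq:HJB}. The function $R:[0,1]\to(0,\infty]$ is continuous and strictly decreasing, and
\[
\cM_\lambda=\begin{cases}\emptyset&\text{if }\lambda\le R(1),\\ (R^{-1}(\lambda),1]&\text{if }R(1)<\lambda\le R(0),\\ [0,1]&\text{if }\lambda>R(0).\end{cases}
\]
Whatever the value of $\ell$, the section $\cM_\lambda$ is nonempty if and only if
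\begin{equation}\label{eq:regime}
\lambda-c>\int\frac{(\lambda'-\lambda)^+}{r+\lambda'}\,\mu(\mathrm{d}\lambda').
\end{equation}
\end{corollary}

With $\ell=0$ and two project types this gives the uniqueness and the matching sets of Theorems~1 and~2 of \citet{P}. Inequality \eqref{eq:regime} for $\lambda=\lambda_a$ is then his low cost regime.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Qualitative Comparisons}\label{sec:qual}
\subsection{No-Learning Benchmark}
The no-learning counterpart of an agent with reputation $F$ is an agent whose ability is known to equal $m(F)$. Her choices are given by \eqref{eq:known}. \citet[Section 4.1]{P} compares the two explicit cutoffs for the superior project, and finds that learning lowers the cutoff. For inferior projects the comparison is less direct, because learning also changes the opportunity cost. It nevertheless holds in general.

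\begin{proposition}[Learning enlarges every section]\label{prop:learning}
For every reputation $F$, we have $R(F)\le R(\delta_{m(F)})$.
\end{proposition}

\subsection{Comparative Statics in the Meeting Rate}
Return to the original model, with $\ell=0$, qualities $c<\lambda_a<\lambda_b$ and meeting rates $\kappa\varphi_a,\kappa\varphi_b$. By \eqref{eq:regime}, project $a$ is accepted at some reputation if and only if
\[
\kappa<\bar\kappa:=\frac{(\lambda_a-c)(r+\lambda_b)}{\varphi_b(\lambda_b-\lambda_a)}.
\]
Let $\alpha(\kappa)=R^{-1}(\lambda_a)$ be its cutoff, for $\kappa\in[0,\bar\kappa]$. \citet[Example 1 and Remark 2]{P} finds numerically that $\alpha$ can be U-shaped, and leaves a proof open. Let
\begin{equation}\label{eq:Phi}
\Phi(\pi,k):=\sup_{T\ge0}\int_0^Te^{-rt}\Big(\pi e^{-\lambda_bt}(\lambda_bk-c)-(1-\pi)c\Big)\dd t
\end{equation}
be the value of a single $b$-project with prize $k$ and outside option zero.

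\begin{proposition}[U-shape]\label{prop:U}
The cutoff $\alpha$ is continuous, with $\alpha(0)=c/\lambda_a$ and $\alpha(\bar\kappa)=1$. If
\begin{equation}\label{eq:U}
\sum_{q\in\{a,b\}}\varphi_q\frac{\lambda_q-c}{r+\lambda_q}>\varphi_b\Big(1-\frac{\lambda_a}{\lambda_b}\Big)\Big(1+\frac rc\,\Phi\big(c/\lambda_a,1\big)\Big),
\end{equation}
then there is $\kappa^*\in(0,\bar\kappa)$ such that $\alpha$ strictly decreases on $[0,\kappa^*]$ and strictly increases on $[\kappa^*,\bar\kappa]$. Otherwise $\alpha$ is strictly increasing.
\end{proposition}

The right side of \eqref{eq:U} does not involve $\varphi_a$. The response is therefore U-shaped whenever inferior projects are abundant enough.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Project-Specific Informativeness}\label{sec:converse}
It is natural to ask whether the cutoff property survives for arbitrary success rates. Consider two abilities and two projects $q\in\{a,b\}$, met at rates $\mu_q>0$. On project $q$ the high ability succeeds at rate $\lambda_q$ and the low ability at rate $\ell_q\lambda_q$, where $\ell_q\in[0,1)$. The value $v_q$ is given by \eqref{eq:v}, with $\theta$ read as $1$ for the high ability and as $\ell_q$ for the low one.

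The estimates behind Lemma~\ref{lem:contraction} treat each project separately. So there is still a unique optimum, $w$ is Lipschitz, and the comparison principle of that lemma holds. Criterion \eqref{eq:known} also holds at $\pi\in\{0,1\}$, with the corresponding success rates.

\begin{theorem}[Necessity of the product form]\label{thm:converse}
Fix $\ell_a,\ell_b\in[0,1)$. The section $\cM_a$ is a (possibly empty) increasing interval for all $r,\mu_a,\mu_b>0$ and all $0<c<\lambda_a<\lambda_b$ if and only if $\ell_a=\ell_b$.

If $\ell_a\ne\ell_b$, there is an economy in which $\cM_a$ is nonempty and bounded away from $\pi=1$. When $\ell_b>0$, it can be chosen so that project $b$ is strictly faster for both abilities.
\end{theorem}

The two directions of failure have different causes. If $\ell_a>\ell_b$, the low ability has a comparative advantage in project $a$, and may accept it while the high ability refuses it. If $\ell_a<\ell_b$, project $a$ is the sharper test of ability. An uncertain agent may then accept it for its information, although an agent known to be able does not.

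%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}\label{sec:conclusion}
The cutoff structure of optimal project choice does not depend on conclusive breakthroughs or on the numbers of abilities and project types. It holds whenever projects differ only in the speed at which they run a common experiment. The policy is then summarized by a single reservation quality, which falls as reputation improves and lies weakly below its no-learning level.

Theorem~\ref{thm:converse} identifies the likelihood ratios for which cutoff rules are optimal in all economies. It does not classify individual economies with $\ell_a\ne\ell_b$, some of which still have cutoff solutions. We have also not extended the model of reputational externalities in \citet[Section 5]{P}, where the meeting rate depends on reputation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
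\section{Proofs}
\subsection{Proof of Lemma~\ref{lem:contraction}}
For every finite signed measure $D$ and every finite $\tau$,
\begin{equation}\label{eq:mass}
\int_0^\tau|\theta D_s|\dd s+|D_\tau|=|D|.
\end{equation}
Taking $D=F-G$ shows that $V_x[f,u]$ is $(1+K)$-Lipschitz. It is convex and homogeneous because both updates are linear in $F$. It is weakly decreasing in $x$ because $A_f,u\ge0$, and it is at least $u\ge u_0$. The function $\sT(f,u)$ has Lipschitz constant at most $(c+\bar\mu(1+K))/(r+\bar\mu)=K$. Hence $\sT(f,u)\in\cB$.

Let $\varepsilon\ge0$, and suppose that $f\le\tilde f+\varepsilon$ and $u\le\tilde u+\varepsilon$ on reputations. Then \eqref{eq:mass} with $D=F$ gives
\begin{equation}\label{eq:contract}
\sT(f,u)\le\sT(\tilde f,\tilde u)+\rho\varepsilon\qquad\text{on reputations}.
\end{equation}
This holds for any bounded homogeneous functions for which the integrals are defined. Thus $\sT(f,\cdot)$ is a contraction of $\cB$, which defines $\sS f$. Also
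\[
\|\sS f-\sS\tilde f\|\le\rho\max\{\|f-\tilde f\|,\|\sS f-\sS\tilde f\|\},
\]
so $\sS$ is a $\rho$-contraction. Finally, suppose $L\le\sT(L,L)$, and let $\varepsilon$ be the supremum of $(L-u^*)^+$ over reputations. Then \eqref{eq:contract} gives $\varepsilon\le\rho\varepsilon$, so $L\le u^*$. The other comparison is symmetric.\qed

\subsection{Proof of Lemma~\ref{lem:relative}}
We have $A(F)/|\theta F|=1+f(\overline{\theta F})$, which is increasing. Multiplying by $m(F)$ shows that $A(F)/|F|$ is strictly increasing. We next show that
\begin{equation}\label{eq:Aratio}
A(F_s)/A(F)\text{ is decreasing in }F\text{ for every }s\ge0.
\end{equation}
With $G=\theta F$ and $\omega=f(\bar G)/(1+f(\bar G))$,
\[
\frac{A(F_s)}{A(F)}=(1-\omega)\frac{|G_s|}{|G|}+\omega\frac{f(G_s)}{f(G)}.
\]
Both ratios on the right are decreasing in $F$. The second is no larger than the first, since $G_s\preceq G$ and $f$ is regular. Its weight $\omega$ is increasing. This proves \eqref{eq:Aratio}.

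Consider the following properties of a function $h$ on active measures:
\begin{enumerate}[label=(\alph*)]
\item $h(F)/|F|$ is increasing;
\item $h(\bar F)\le1+f(\overline{\theta F})$;
\item $h(F)/A(F)$ is decreasing.
\end{enumerate}
They hold for $u_0$, and they are preserved by averages and limits. We show that if $h\in\cB$ has them, then so does $V_x[f,h]$. Since $\sT(f,h)$ is an average of $u_0$ and these functions, iteration then gives (a)--(c) for $u=\sS f$, and hence for $V_x$.

Fix a finite $\tau$. Divided by $A(F)$, the objective defining $V_x[f,h](F)$ is
\[
\int_0^\tau e^{-rxs}\frac{A(F_s)}{A(F)}\dd s+e^{-rx\tau}\,\frac{h(F_\tau)}{A(F_\tau)}\,\frac{A(F_\tau)}{A(F)}.
\]
This is decreasing by \eqref{eq:Aratio} and (c). Taking the supremum over $\tau$ gives (c) for $V_x[f,h]$.

For a reputation $F$, the objective equals $\BE_F[\phi_F(\sigma)]$, where
\begin{equation}\label{eq:phi}
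\phi_F(t):=\begin{cases}e^{-rxt}\big(1+f(\overline{\theta F_t})\big)&\text{if }t\le\tau,\\ e^{-rx\tau}h(\overline{F_\tau})&\text{if }\tau<t\le\infty.\end{cases}
\end{equation}
By the regularity of $f$ and (b), $\phi_F$ is nonincreasing. So the objective is at most $\phi_F(0)$, which gives (b). If $F\preceq G$ are reputations, then $\phi_F\le\phi_G$ by regularity and (a). Also $|G_t|\le|F_t|$, so $\sigma$ is stochastically smaller under $G$. Hence
\[
\BE_F[\phi_F(\sigma)]\le\BE_G[\phi_F(\sigma)]\le\BE_G[\phi_G(\sigma)],
\]
which gives (a).\qed

\subsection{Proof of Lemma~\ref{lem:inherit}}
The first requirement of regularity is part of Lemma~\ref{lem:relative}. For the second, define the following functions of an active measure $F$:
\[
g=\frac{c|F|}{A},\qquad p=\frac uA,\qquad p_x=\frac{V_x}{A},\qquad \eta=\frac1p-rz.
\]
By \eqref{eq:ode}, $u(F_s)/u(F)=\exp\big(-\int_0^s\eta(F_t)\dd t\big)$. It therefore suffices to show that $\eta$ is increasing. Note that $\eta\ge m>0$, because $u(F_s)/|F_s|$ is nonincreasing in $s$.

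By Lemma~\ref{lem:index}, the equation $u=\sT(f,u)$ and equation \eqref{eq:z} read
\[
\big(r+\mu\{x<z\}\big)p=g+\int_{x<z}p_x\dd\mu,\qquad r=g(rz+m)+r\int_{x<z}(z-x)p_x\dd\mu.
\]
Multiply the first by $1/p=\eta+rz$ and subtract the second. This gives
\begin{equation}\label{eq:eta}
g(\eta-m)+\int_{x<z}\big[(\eta+rx)p_x-1\big]\dd\mu=0.
\end{equation}

Let $F\preceq\tilde F$, and mark the quantities at $\tilde F$ by tildes. Then $\tilde g\le g$, $\tilde p\le p$, $\tilde p_x\le p_x$, $\tilde m\ge m$ and $\tilde z\ge z$. Since $\eta\ge m$, equation \eqref{eq:eta} implies
\[
\tilde g(\eta-\tilde m)+\int_{x<z}\big[(\eta+rx)\tilde p_x-1\big]\dd\mu\le0.
\]
Subtracting \eqref{eq:eta} at $\tilde F$, we get
\[
(\eta-\tilde\eta)\Big(\tilde g+\int_{x<z}\tilde p_x\dd\mu\Big)\le\int_{[z,\tilde z)}\big[(\tilde\eta+rx)\tilde p_x-1\big]\dd\mu.
\]
For $x\in[z,\tilde z)$ we have $0<\tilde\eta+rx\le1/\tilde p$ and $\tilde p_x\le p_x=p$. Hence
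\begin{equation}\label{eq:second}
\eta-\tilde\eta\le\frac{\mu\big([z,\tilde z)\big)\,(p-\tilde p)}{\tilde g\,\tilde p}.
\end{equation}

The right side is a product of two increments, so it disappears under subdivision. Let $F^i=(1-i/n)F+(i/n)\tilde F$ for $0\le i\le n$, and add \eqref{eq:second} over consecutive pairs. The intervals $[z(F^{i-1}),z(F^i))$ are disjoint, and $g(F^i)p(F^i)\ge\tilde g\tilde p$. Thus
\[
\eta-\tilde\eta\le\frac{\bar\mu}{\tilde g\,\tilde p}\,\max_{1\le i\le n}\big(p(F^{i-1})-p(F^i)\big).
\]
The function $p$ is continuous on the segment, so the right side tends to zero as $n\to\infty$. Hence $\eta\le\tilde\eta$.\qed

\subsection{Proof of Corollary~\ref{cor:binary}}
Start from a reputation $F$ with $\pi_0\in(0,1)$. The posterior $\pi_s$ solves $\pi_s'=-(1-\ell)\pi_s(1-\pi_s)$, so $s\mapsto\pi_s$ is a diffeomorphism onto $(0,\pi_0]$. By \eqref{eq:ode} and \eqref{eq:surplus}, $u(F_s)$ and $V_x(F_s)$ are $C^1$ in $s$, and
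\begin{equation}\label{eq:VI}
\frac{\mathrm{d}}{\mathrm{d}s}V_x(F_s)+A(F_s)-rxV_x(F_s)=-r\big(x-z(F_s)\big)^+u(F_s).
\end{equation}
Hence $w$ and $v_\lambda$ are $C^1$ on $(0,1)$. They are convex and Lipschitz, so their derivatives extend continuously to $[0,1]$.

At $s=0$, the left side of \eqref{eq:VI} multiplied by $\lambda$ equals the second entry of the maximum in \eqref{eq:HJB} minus $rv_\lambda$. The right side is nonpositive, and vanishes where $v_\lambda>w$. This proves \eqref{eq:HJB} on $(0,1)$, and on $[0,1]$ by continuity.

Conversely, take any $C^1$ solution of \eqref{eq:w} and \eqref{eq:HJB}, with shifted values $u$ and $V_x$. Then $V_x\ge u$. The function $t\mapsto\int_0^te^{-rxs}A_u(F_s)\dd s+e^{-rxt}V_x(F_t)$ is nonincreasing, and it is constant until $V_x(F_t)=u(F_t)$ for the first time. Hence $V_x=V_x[u,u]$. Updating preserves measures on $\{\ell,1\}$, so \eqref{eq:contract} applies on this class and identifies the solution with the optimum.

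Continuity of $R$ was noted after \eqref{eq:z}. If $\ell=0$, then \eqref{eq:R} gives $R(\pi)\ge c/((1+K)\pi)\to\infty$ as $\pi\to0$. The remaining claims follow from Theorem~\ref{thm:main} and \eqref{eq:known}.\qed

\subsection{Proof of Proposition~\ref{prop:learning}}
We may assume that $m=m(F)>0$. Write $u=u^*$, and put $k=1+u(\overline{\theta F})$ and $k_0=1+u(\delta_m)$.

\paragraph{Step 1: $k\ge k_0$.} Let $M$ be the set of $x$ accepted at $\delta_m$. Accepting exactly these projects and never quitting gives ability $\theta$ the value $U(\theta)$ that solves
\[
\big(r+\mu(M)\big)U(\theta)=c+\int_M\frac{\theta\,(1+U(\theta))}{\theta+rx}\dd\mu.
\]
The function $U$ is bounded and continuous, and $U(m)=u(\delta_m)$. Let $L(G)=\int U\dd G$. Choosing $\tau=\infty$ on $M$ and $\tau=0$ elsewhere shows that $L\le\sT(L,L)$. So $L\le u$ by Lemma~\ref{lem:contraction}. For $\theta>0$,
\[
\theta\big(1+U(\theta)\big)=\frac{r+c+\mu(M)}{r}\,\frac{\theta^2}{h(\theta)},\qquad h(\theta):=\theta+\int_M\frac{x\theta}{\theta+rx}\dd\mu.
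\]
The function $h$ is positive and concave, while $\theta^2/h$ is jointly convex in $(\theta,h)$ and decreasing in $h$. Hence $\theta(1+U(\theta))$ is convex. Jensen's inequality gives
\[
mk=m+u(\theta F)\ge\int\theta\big(1+U(\theta)\big)\dd F\ge mk_0.
\]

\paragraph{Step 2: $V_x(F)/k\le V_x(\delta_m)/k_0$.} Let $\xi=k/k_0\ge1$ and $\varepsilon=\sup_s\big(u(\overline{F_s})-\xi u(\delta_m)\big)^+$. Take $G=\overline{F_s}$, and use \eqref{eq:phi} with both continuation values equal to $u$. Since $\theta G_t\preceq\theta F$, we have $\phi_G\le\xi\phi_{\delta_m}+\varepsilon$. The function $\phi_{\delta_m}$ is nonincreasing, and Jensen's inequality gives $\BP_G(\sigma>t)\ge e^{-m(G)t}\ge e^{-mt}$. Therefore
\[
V_x(G)\le\xi V_x(\delta_m)+\varepsilon.
\]
As $\xi\ge1$, equation \eqref{eq:T} gives $u(G)\le\xi u(\delta_m)+\rho\varepsilon$. Thus $\varepsilon\le\rho\varepsilon$, so $\varepsilon=0$. The case $s=0$ is the claim.

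\paragraph{Step 3.} Divided by $A(F)=mk$, equation \eqref{eq:z} becomes
\[
\frac{cz}{mk}+\int(z-x)^+\frac{V_x(F)}{mk}\dd\mu+\frac{c}{rk}=1.
\]
By Steps 1 and 2, each coefficient is at most its counterpart at $\delta_m$. Hence $z(F)\ge z(\delta_m)$.\qed

\subsection{Proof of Proposition~\ref{prop:U}}
Let $P$ be the left side of \eqref{eq:U}, and let $Q=\sum_q\varphi_q/(r+\lambda_q)$. For $\kappa\le\bar\kappa$ we have $\lambda_a-c\ge rw(1)$, so \eqref{eq:w} at $\pi=1$ gives
\[
k(\kappa):=1+w(1)=1+\frac{P\kappa}{r(1+Q\kappa)}.
\]
When the agent quits a $b$-project she accepts no available project, so her value is then zero. Since also $w\ge0$, it follows that $v_b(\pi)=\Phi(\pi,k(\kappa))$. By \eqref{eq:R} and Corollary~\ref{cor:binary}, $\pi-\alpha(\kappa)$ has the same sign as
\[
\Delta(\pi,\kappa):=\lambda_a\pi k(\kappa)-c-\varphi_b\Big(1-\frac{\lambda_a}{\lambda_b}\Big)\kappa\Big(\Phi\big(\pi,k(\kappa)\big)+\frac cr\Big).
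\]
As $\Delta$ is continuous, so is $\alpha$. Clearly $\alpha(0)=c/\lambda_a$, and $\alpha(\bar\kappa)=1$ by \eqref{eq:known}.

The function $k(\kappa)$ is strictly concave, and $\kappa k(\kappa)$ is convex. By \eqref{eq:Phi}, $\kappa\Phi(\pi,k(\kappa))$ is a supremum of functions $a_T\,\kappa k(\kappa)+b_T\,\kappa$ with $a_T\ge0$, so it is convex. Hence $\Delta(\pi,\cdot)$ is strictly concave for $\pi>0$.

Let $\kappa_1<\kappa_2<\kappa_3$ and $\pi=\max\{\alpha(\kappa_1),\alpha(\kappa_3)\}>0$. Then $\Delta(\pi,\cdot)$ is nonnegative at $\kappa_1$ and $\kappa_3$, so it is positive at $\kappa_2$. That is, $\alpha(\kappa_2)<\pi$, and $\alpha$ is strictly quasiconvex. It therefore has a unique minimizer $\kappa^*<\bar\kappa$ and is strictly monotone on each side of it.

Finally, $\kappa^*>0$ if and only if $\Delta(c/\lambda_a,\kappa)>0$ for some $\kappa$. This concave function of $\kappa$ vanishes at zero. So the condition is that its right derivative at zero be positive, which is \eqref{eq:U}.\qed

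\subsection{Proof of Theorem~\ref{thm:converse}}
If $\ell_a=\ell_b$, apply Corollary~\ref{cor:binary}. For the converse we need the solution with a single project type. Its frictionless version, $\rho=1$, is the one-player solution of \citet{KR}.

\begin{lemma}\label{lem:single}
Suppose that $\theta\in\{\ell,1\}$ and that there is a single quality $\lambda$, with $\ell\lambda<c<\lambda$ and $\bar\mu>0$. Let $\nu$ be the unique positive root of $\rho\ell^{1+\nu}+\nu-(1+\nu)\ell=r/\lambda$. Then $w(\pi)>0$ if and only if $\pi>\beta$, where
\begin{equation}\label{eq:beta}
\frac{\beta}{1-\beta}=\frac{\nu}{1+\nu}\cdot\frac{c-\ell\lambda}{\lambda-c}\cdot\frac{r+(1-\rho)\lambda}{r+(1-\rho)\ell\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
The left side of the equation for $\nu$ is convex, nonpositive at zero and unbounded above. So the positive root is unique and is continuous in the parameters, up to and including $\rho=1$. Put
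\[
P=\frac{\lambda-c}{r+(1-\rho)\lambda},\qquad Q=\frac{c-\ell\lambda}{r+(1-\rho)\ell\lambda},\qquad\Omega=\frac{1-\pi}{\pi},\qquad\Omega_*=\frac{(1+\nu)P}{\nu Q},
\]
so that $\Omega_*=(1-\beta)/\beta$. Define $v=0$ on $[0,\beta]$ and
\[
v(\pi)=\pi\Big(P-Q\Omega+\frac{Q\,\Omega^{1+\nu}}{(1+\nu)\,\Omega_*^{\nu}}\Big)\qquad\text{on }[\beta,1].
\]
The bracket is strictly convex in $\Omega$, and it vanishes together with its derivative at $\Omega_*$. So $v$ is $C^1$, nondecreasing, and positive exactly on $(\beta,1]$. The function $w=\rho v$ satisfies \eqref{eq:w}.

On $[\beta,1]$ we have $j(\pi)\ge\beta$, and the definitions of $P$, $Q$ and $\nu$ make the second entry in \eqref{eq:HJB} equal to $rv$. On $[0,\beta]$ that entry is $-c+\lambda m(\pi)(1+w(j(\pi)))$, which is nondecreasing and vanishes at $\beta$. Thus \eqref{eq:HJB} holds, and Corollary~\ref{cor:binary} identifies $(w,v)$ with the optimum.
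\end{proof}

In each of two cases we construct an economy with
\begin{equation}\label{eq:goal}
\cM_a\ne\emptyset\qquad\text{and}\qquad\lambda_a-c<\frac{\mu_b(\lambda_b-\lambda_a)}{r+\lambda_b}.
\end{equation}

\paragraph{Case $\ell_a>\ell_b$.} Take any $\lambda_a<\lambda_b$, with $\ell_a\lambda_a<\ell_b\lambda_b$ if $\ell_b>0$. Choose $\xi>0$ such that
\[
\frac{\ell_b\lambda_b}{\ell_a\lambda_a}<1+\frac1\xi<\frac{\lambda_b}{\lambda_a}.
\]
Then $\ell_a\lambda_a>\xi(\ell_b\lambda_b-\ell_a\lambda_a)^+$ and $\lambda_a<\xi(\lambda_b-\lambda_a)$. Let $\mu_b=\xi r$, with $r$ large, and take $c$ small. Criterion \eqref{eq:known} gives $0\in\cM_a$, and \eqref{eq:goal} holds.

\paragraph{Case $\ell_a<\ell_b$.} First evaluate \eqref{eq:beta} at $\lambda=\rho=1$. As $r\to0$ we have $\nu/r\to1/D(\ell)$, where $D(\ell)=1-\ell+\ell\log\ell>0$ and $D(0)=1$. Hence
\[
\frac1r\,\frac{\beta}{1-\beta}\longrightarrow\frac{1}{1-c}\cdot\frac{c-\ell}{D(\ell)}.
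\]
The function $D(\ell)/(1-\ell)$ is strictly decreasing, since its derivative is $(\log\ell+1-\ell)/(1-\ell)^2$. We can therefore fix $c\in(\ell_b,1)$ close to one so that $(c-\ell_a)/D(\ell_a)<(c-\ell_b)/D(\ell_b)$. We then fix $r$ so small that the two cutoffs given by \eqref{eq:beta} satisfy $\beta_a<\beta_b$.

By continuity this persists for $\lambda_b=1$, some $\lambda_a\in(c,1)$, and all $\rho$ close to one. Note that $\ell_a\lambda_a<\ell_b\lambda_b$. Choose $\mu_a=\mu_b$ so large that $\beta_a<\beta_b$ at $\rho=\mu_b/(r+\mu_b)$, and that the inequality in \eqref{eq:goal} holds.

Let $w^q$ be the unmatched value when only project $q$ is available. By Lemma~\ref{lem:single}, $w^a>0=w^b$ on $(\beta_a,\beta_b]$. In the economy with both projects, \eqref{eq:w} gives $(r+\mu_a)w\ge\mu_av_a$. So $w\ge w^a$, by the comparison principle of Lemma~\ref{lem:contraction} for the economy with only project $a$. If $\cM_a$ were empty, then $w$ would solve the problem with only project $b$, and we would have $w=w^b$. This is a contradiction, so \eqref{eq:goal} holds.

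\paragraph{Rejection near $\pi=1$.} The inequality in \eqref{eq:goal} means that $\lambda_a-c<rw(1)$. Let $m_a$ and $j_a$ be the functions $m$ and $j$ for $\ell=\ell_a$, and define almost everywhere
\[
\Gamma(\pi)=-c+\lambda_am_a(\pi)\big(1+w(j_a(\pi))-w(\pi)\big)-\lambda_a(1-\ell_a)\pi(1-\pi)w'(\pi)-rw(\pi).
\]
Since $w$ is Lipschitz, $|\Gamma|\le C$ for some $C$, and $\Gamma(\pi)\to\lambda_a-c-rw(1)<0$ as $\pi\to1$. So $\Gamma\le-\varepsilon<0$ on some interval $[\hat\pi,1)$. For $\pi\in(0,1)$, integration by parts in calendar time gives
\[
v_a(\pi)-w(\pi)=\sup_{T\ge0}\int_0^Te^{-rt}\,\BP(\text{no success by }t)\,\Gamma(\pi_t)\dd t,
\]
where $\pi_t$ is the posterior absent a success. The time $\hat T$ that $\pi_t$ takes to reach $\hat\pi$ tends to infinity as $\pi\to1$. For $T\le\hat T$ the integral is nonpositive. For $T>\hat T\ge1$ it is at most
\[
-\varepsilon\int_0^1e^{-(r+\lambda_a)t}\dd t+\frac Cr\,e^{-r\hat T},
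\]
which is negative once $\hat T$ is large. Hence $v_a=w$ for all $\pi<1$ close to one, and $1\notin\cM_a$ by \eqref{eq:known}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
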